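\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\kar}{\operatorname{char}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\Lambda}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{bit}[lem]{}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Second Hochschild cohomology of self-injective algebras]
{A short computation of the second Hochschild cohomology of
representation-finite self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Al-Kadi's description of $\HH^2(\L)$ for the
self-injective algebras $\L$ of finite representation type over an
algebraically closed field. Cocycles are treated as bimodule maps on the
ideal of relations. A few identities between paths bound their number, and
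explicit deformations of the projective modules show that the bounds are
attained. The original statement needs two corrections, which we also prove.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the group $\HH^2(\L)$, where $\L$ is a finite dimensional
self-injective algebra of finite representation type over an algebraically
closed field $K$. Its dimension is the subject of the main theorem of Al-Kadi
\cite[Theorem 6.5]{AK}, for which we give a simpler proof.

Riedtmann \cite{R} attached a Dynkin graph to each such algebra, and Asashiba
\cite{A1,A2} classified the algebras up to derived equivalence. Since
Hochschild cohomology is a derived invariant \cite{H,Ri}, only the algebras
on Asashiba's list need be considered. For type $A$, Al-Kadi quotes
\cite{EH,ES,GS}. For types $D$ and $E$ she finds minimal relations, applies a
vanishing criterion, and treats the seven remaining families one at a time,
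using the term $Q^3$ of the minimal bimodule resolution of \cite{GS}. The
whole cohomology ring has also been computed from explicit bimodule
resolutions: see \cite{VG,V1,V2} and the other parts of that series for type
$D$, and \cite{P,K1,K2} for type $E$.

We use the classification and derived invariance, as \cite{AK} does, but no
earlier computation of Hochschild cohomology. We need neither minimal
relations, nor Gr\"obner bases, nor $Q^3$. To bound $\HH^2$ from above it is
enough to know \emph{some} conditions that a cocycle satisfies. To show that
a cocycle exists it is enough to write down one module over $K[t]/(t^2)$.
Thus the relations between the relations never have to be determined. One
argument then covers six of the families on the list, and another covers the
standard and non-standard algebras of type $(D_{3m},1/3,1)$ together.

Theorem 6.5 of \cite{AK} (we refer to the arXiv version throughout) is false
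as stated in two cases. For $K[x]/(x^{n+1})$ with $\kar K\nmid n+1$ the
dimension is $n$, not $n+1$. For type $(D_{3m},2/3,1)$ it is $1$ if $m\ge3$
and $2$ if $m=2$, not $0$. We prove these corrected values and every other
assertion of that theorem. These algebras lie within the scope of the ring
computations just mentioned and of \cite{EH}, so we claim novelty only for
the proof.

Section \ref{s1} arranges Asashiba's list into three families. Section
\ref{s2} describes cocycles and deals with the Nakayama algebras. Section
\ref{s3} proves a vanishing theorem for the second family, and Section
\ref{s4} settles its exceptional members. Section \ref{s5} treats the third
family and ends with the complete result, Theorem \ref{main}.

\section{The derived equivalence representatives}\label{s1}

We assume that $\L$ is basic, connected and different from $K$. Nothing is
lost, since $\HH^2$ is Morita invariant, additive on products, and zero for
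$K$. Paths are composed from left to right, modules are right modules, and
$e_v$ is the trivial path at $v$. Paths are \emph{parallel} if they have the
same origin and the same terminus.

Asashiba's theorem \cite{A1,A2} says that a self-injective algebra of finite
representation type is derived equivalent to the algebra in
\ref{nak}--\ref{loop} which has the same type and is, like it, standard or
non-standard. The type, a triple read off from the stable Auslander--Reiten
quiver, serves here only as a label. His presentations are reproduced in
\cite[Section 1]{AK}; we regroup them.

\begin{bit}\label{nak}
\emph{The Nakayama algebras.} For $s,n\ge1$, the algebra of type
$(A_n,s/n,1)$ is given by an oriented cycle with $s$ vertices, modulo the
paths of length $n+1$.
\end{bit}

\begin{bit}\label{arms}
\emph{The algebras with arms.} Take $s\ge1$, lengths $l_1,\dots,l_k\ge2$ and
a permutation $\sigma$ from the following table.
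\[
\begin{array}{l|l|l}
\text{type}&(l_1,\dots,l_k)&\sigma\\ \hline
(A_{2p+1},s,2),\ p\ge1&(p+1,p+1)&(12)\\
(D_n,s,1),\ n\ge4&(2,2,n-2)&\mathrm{id}\\
(D_n,s,2),\ n\ge4&(2,2,n-2)&(12)\\
(D_4,s,3)&(2,2,2)&(123)\\
(E_n,s,1),\ n=6,7,8&(3,n-3,2)&\mathrm{id}\\
(E_6,s,2)&(3,3,2)&(12)
\end{array}
\]
The quiver has $s$ vertices called \emph{hubs}, indexed by $\Z/s$. From hub
$i$ to hub $i+1$ run $k$ paths, the \emph{arms} $(1,i),\dots,(k,i)$, of
lengths $l_1,\dots,l_k$. Their other vertices, the \emph{inner} vertices, are
all distinct. Define the successor of an arm by $\pi(j,i)=(j,i+1)$ for
$0\le i<s-1$ and $\pi(j,s-1)=(\sigma j,0)$. For an arm $a$, let $w_a$ be the
path itself, $l_a$ its length, $x_a$ its first arrow and $y_a$ its last. The
relations are
\begin{enumerate}
\item[(R1)] $w_a-w_b$, for arms $a,b$ leaving the same hub;
\item[(R2)] the paths $y_ax_b$ with $b\ne\pi a$;
\item[(R3)] the subpaths of $w_aw_{\pi a}$ of length $l_a+1$.
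\end{enumerate}
Modulo (R2) and (R3), the subpaths of length at most $l_a$ of the paths
$w_aw_{\pi a}$ form a basis, and each $w_a$ is annihilated on both sides by
all arrows. So (R1) merely identifies the basis elements $w_a$ leaving each
hub, and we obtain a basis of $\L$.

The relations $w_ax_{\pi a}$ and $y_aw_{\pi a}$ follow from (R1) and (R2), by
replacing the full arm with a parallel one. We drop them from (R3). Every
relation in (R2) and (R3) then joins two inner vertices.
\end{bit}

\begin{bit}\label{loop}
\emph{The algebras of type $(D_{3m},s/3,1)$, with $m\ge2$ and $3\nmid s$.}
Take the quiver with vertices $1,\dots,m$, a loop $\beta$ at $1$, and arrows
$\alpha_j\colon j\to j+1$ (modulo $m$). Put $\alpha=\alpha_1\cdots\alpha_m$.
For $\kappa\in\{0,1\}$ define $\Gamma_\kappa$ by the relations
\[
f=\beta^2-(1+\kappa\beta)\alpha,\qquad g=\alpha_m\alpha_1,\qquad
h_j=\alpha_j\cdots\alpha_m\beta\alpha_1\cdots\alpha_j\quad(1\le j\le m).
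\]
Multiplying $f$ by $\alpha_m$, by $\alpha_1$ and by $\beta^2$ gives, in
$\Gamma_\kappa$,
\[
\alpha_m\beta^2=0,\qquad\beta^2\alpha_1=0,\qquad\beta^4=0,
\qquad\text{and hence}\qquad\alpha=\beta^2-\kappa\beta^3 .
\]
Therefore $\Gamma_\kappa$ is spanned by the following paths, where
$2\le j\le m$:
\begin{equation}\label{basis}
\begin{gathered}
e_1,\ \beta,\ \beta^2,\ \beta^3,\quad
\alpha_1\cdots\alpha_{j-1},\quad\beta\alpha_1\cdots\alpha_{j-1},\\
\text{and the initial subpaths of }
\alpha_j\cdots\alpha_m\beta\alpha_1\cdots\alpha_{j-1}
\text{ (including $e_j$)}.
\end{gathered}
\end{equation}
Proposition \ref{exist} will show that they form a basis.

The standard algebra with $s=1$ is $\Gamma_0$. For general $s$, give $\beta$
degree $1$, $\alpha_m$ degree $2$, and the other arrows degree $0$. The
relations of $\Gamma_0$ are homogeneous, and the standard algebra of type
$(D_{3m},s/3,1)$ is the associated $s$-fold cover. Its vertices are the pairs
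$(j,i)$ with $i\in\Z/s$, an arrow $j\to j'$ of degree $d$ lifts to arrows
$(j,i)\to(j',i+d)$, and the relations are the lifts of $f,g,h_j$. A basis of
paths lifts to a basis. In the cover, each of the symbols
$\beta,\alpha_j,f,\dots$ denotes the sum of its $s$ lifts, so that identities
between them remain valid.

The non-standard algebras $\L(m)$ occur only for $\kar K=2$ and $s=1$. They
have the same quiver as $\Gamma_\kappa$, with relations
\[
\beta^2-\alpha,\qquad\alpha_m(1+\beta)\alpha_1,\qquad
\alpha_j\cdots\alpha_m\alpha_1\cdots\alpha_j\quad(1\le j\le m).
\]
In both $\L(m)$ and $\Gamma_1$ the paths $\alpha_m\beta^2$, $\beta^2\alpha_1$
and $\alpha_j\cdots\alpha_m\beta^i\alpha_1\cdots\alpha_j$ $(i\ge0)$ vanish.
As $(1+\beta)^2=1+\beta^2$, the substitution
$\alpha_1\mapsto(1+\beta)\alpha_1$ sends the relations of either algebra to
zero in the other, and is its own inverse. Thus $\L(m)\cong\Gamma_1$, and we
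use $\kappa=1$ only in characteristic $2$. (Moving the extra term to the loop
follows the presentation of deformed preprojective algebras in \cite{BES1}.)
\end{bit}

\section{Cocycles and coboundaries}\label{s2}

Let $\L=R/I$, where $R=KQ$ and $I$ is admissible. By a \emph{cocycle} we mean
an $R$-$R$-bimodule map $\phi\colon I\to\L$. It is determined by its values
on generators of $I$, and it sends each relation to a combination of paths
parallel to that relation. A \emph{coboundary} is the restriction to $I$ of a
derivation $R\to\L$ vanishing on the vertices. Such a derivation is given by
choosing freely, for each arrow, a combination of parallel paths. Since
relations involve only paths of length at least $2$, coboundaries take values
in the radical of $\L$.

The first lemma is classical; see \cite{BK}, and compare
\cite[Proposition 2.5]{BES2}.

\begin{lem}\label{hh}
$\HH^2(\L)$ is the space of cocycles modulo coboundaries.
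\end{lem}

\begin{proof}
Let $E$ and $V$ be the spans of the vertices and of the arrows. Tensor the
standard resolution $0\to R\otimes_EV\otimes_ER\to R\otimes_ER\to R\to0$
with $\L$ on both sides. Since $\operatorname{Tor}_1^R(\L,\L)=I/I^2$, this
gives the exact sequence
\[
0\to I/I^2\to\L\otimes_EV\otimes_E\L\to\L\otimes_E\L\to\L\to0,
\]
whose first map is induced by
$z_1\cdots z_r\mapsto\sum_iz_1\cdots z_{i-1}\otimes z_i\otimes
z_{i+1}\cdots z_r$ for arrows $z_i$. The two middle terms are projective
bimodules. So $\HH^2(\L)$ consists of the bimodule maps $I/I^2\to\L$ modulo
those extending to $\L\otimes_EV\otimes_E\L$. The former are the cocycles,
as every cocycle kills $I^2$, and the latter are the coboundaries.
\end{proof}

The second lemma adapts the familiar device, going back to van der Waerden,
of verifying a normal form by constructing a module (compare \cite{B}). Put
$T=K[t]/(t^2)$.

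\begin{lem}\label{lift}
Let $M$ be a representation of $Q$ by free $T$-modules and $T$-linear maps,
with $M/tM\cong\L$ as a right $R$-module. Suppose that each $r$ in a
generating set of $I$ acts on $M$ as $t\lambda_r$ for some $\lambda_r\in\L$.
Then there is a cocycle $\phi$ with $\phi(r)=\lambda_r$ for all these $r$.
\end{lem}

\begin{proof}
If $r$ acts as $t\lambda$ and $p,q\in R$, then $prq$ acts as $tp\lambda q$.
So every $r\in I$ acts as $t\lambda$ for some $\lambda\in\L$. This $\lambda$
is unique, because $tM\cong M/tM$ is a faithful $\L$-module. Hence
$r\mapsto\lambda$ is a bimodule map.
\end{proof}

We shall take $M=\bigoplus_vP_v$, summed over the vertices. In each case
$P_v/tP_v\cong e_v\L$ because the basis paths starting at $v$ carry one
vector of $P_v/tP_v$ to a basis.

The Nakayama algebras need only the first lemma.

\begin{prop}\label{nakhh}
If $\L$ has type $(A_n,s/n,1)$, then
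$\dim\HH^2(\L)=\lfloor(n+1)/s\rfloor$, except that the dimension is $n$ when
$s=1$ and $\kar K\nmid n+1$.
\end{prop}

\begin{proof}
Put $N=n+1$ and let $x$ be the sum of the arrows. A cocycle is determined by
\[
\phi(x^N)=\sum_{i\in\Z/s}\ \sum_{j=1}^{\lfloor N/s\rfloor}
c_{ij}\,e_ix^{N-js},
\]
and this element commutes with $x$. If $s\ge2$, the paths of length $N-js+1$
are non-zero, so $c_{ij}$ does not depend on $i$. For $s=1$ this is vacuous.
Conversely, $e_ix^L\mapsto e_ix^{L-js}$ $(L\ge N)$ is a cocycle for each $j$.
So the cocycles form a space of dimension $\lfloor N/s\rfloor$.

Let $\delta$ be a derivation vanishing on the vertices. If $s\ge2$, then
$\delta(x)$ lies in the radical, so $\delta(x^N)=0$. If $s=1$, then
$\delta(x^N)=Nx^{N-1}\delta(x)$, and these elements span $K\cdot Nx^{N-1}$.
\end{proof}

\section{Vanishing for the algebras with arms}\label{s3}

The rescaling of arrows in the next proof is the idea behind the vanishing
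criteria of \cite{GS} and \cite[Theorem 3.6]{AK}. The remainder of the proof
extends the argument to $s=1$.

\begin{thm}\label{vanish}
Let $\L$ be as in \ref{arms}. Then $\HH^2(\L)=0$, unless $\L$ has type
$(A_3,1,2)$ or $(D_n,1,2)$, in which case $\dim\HH^2(\L)\le1$.
\end{thm}

\begin{proof}
A basis path between inner vertices either stays inside an arm $a$, or passes
from $a$ to $\pi a$ and ends no further along $\pi a$ than it began along
$a$. So a relation $r$ from (R2) or (R3) has a parallel basis path only if
$s=1$ and one of the following holds:
\begin{enumerate}
\item[(a)] $r=y_ax_a$, with $\pi a\ne a$ and $l_a=2$;
\item[(b)] $r$ is a relation (R3) with $\pi a=a$.
\end{enumerate}
That basis path is then unique: it is a vertex in (a) and an arrow in (b). In
both cases $r$ is a subpath of $w_a^2$, and replacing $r$ by the parallel
basis path turns $w_a^2$ into $w_a$.

Let $\phi$ be a cocycle. A derivation which multiplies each $x_a$ by a scalar
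$c'_a$ and kills the other arrows vanishes on (R2) and (R3), and sends
$w_a-w_b$ to $(c'_a-c'_b)w_a$. Subtracting such a coboundary, we may assume
that no $\phi(w_a-w_b)$ involves the basis element $w_a$. If $s\ge2$, then
$\phi$ now vanishes on all the relations.

So let $s=1$. Number the arms $1,\dots,k$, so that $\pi=\sigma$, and let $e$
be the trivial path at the hub. Then
\[
\phi(w_a-w_1)=c_ae\qquad\text{with }c_a\in K,\ c_1=0 .
\]
The paths $w_ax_b$ and $y_aw_b$ lie in $I$, and the only basis paths parallel
to them are $x_b$ and $y_a$ respectively. Hence
\[
\phi(w_ax_b)=\mu_{ab}x_b,\qquad\phi(y_aw_b)=\mu_{ab}y_a,
\]
with the same scalar, since either equation gives
$\phi(w_aw_b)=\mu_{ab}w_1$. Put $\mu=\mu_{11}$. We have three constraints:
\begin{align}
\mu_{ab}&=\mu+c_a+c_b,\label{e1}\\
c_{\sigma a}&=c_a,\label{e2}\\
\mu_{ab}&=0\quad\text{if $b\ne\sigma a$, unless $a=b$ and $l_a=2$.}\label{e3}
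\end{align}
For \eqref{e1}, apply $\phi$ to $(w_a-w_1)x_b$ and to $y_1(w_b-w_1)$. For
\eqref{e2}, compute $\phi(y_aw_bx_{\sigma a})$ in the two possible ways. As
$y_ax_{\sigma a}\ne0$ in $\L$, this gives $\mu_{ab}=\mu_{b,\sigma a}$, and
\eqref{e1} applies. For \eqref{e3}, note that $w_ax_b$ contains the relation
$y_ax_b$, which $\phi$ kills outside case (a).

The scalars $\mu$ and $c_a$ determine $\phi$. Indeed, the $c_a$ give its
values on (R1), and $\phi(w_a^2)=\mu_{aa}w_1$ gives its values in cases (a)
and (b). It remains to solve the constraints.

If $\sigma=\mathrm{id}$, then $k=3$ and $\mu+c_2=\mu+c_3=\mu+c_2+c_3=0$, so
all the scalars vanish. If $\sigma=(123)$, then all $c_a=0$ and
$\mu=\mu_{13}=0$. If $\sigma=(12)$, then $c_2=0$; and if there is a third
arm, $\mu_{13}=0$ gives $c_3=-\mu$. So $\phi$ is determined by $\mu$, and by
\eqref{e3} $\mu=0$ unless $l_1=2$. The entries of the table with $s=1$,
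$\sigma=(12)$ and $l_1=2$ are $(A_3,1,2)$ and $(D_n,1,2)$.
\end{proof}

\section{$\HH^2(\L)$ for the types $(A_3,1,2)$ and $(D_n,1,2)$}\label{s4}

\begin{thm}\label{one}
If $\L$ has type $(A_3,1,2)$ or $(D_n,1,2)$, then $\dim\HH^2(\L)=1$.
\end{thm}

\begin{proof}
Let $v_1,v_2$ be the inner vertices of arms $1$ and $2$. For $(A_3,1,2)$,
ignore all references to arm $3$. We construct a cocycle with
\begin{gather*}
w_1-w_2\mapsto0,\qquad w_1-w_3\mapsto e,\qquad
y_1x_1\mapsto e_{v_1},\qquad y_2x_2\mapsto e_{v_2},\\
y_ax_3\mapsto0,\qquad y_3x_a\mapsto0\qquad(a=1,2),
\end{gather*}
which sends each relation (R3), necessarily on arm $3$, to minus the parallel
arrow. Its values are not all in the radical, so it is not a coboundary, and
Theorem \ref{vanish} finishes the proof. We apply Lemma \ref{lift} to the sum
of the following representations.

\emph{For the hub.} Put $T^2$ at the hub and $T$ at every inner vertex. Let
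\[
x_1,x_2\colon(\xi,\eta)\mapsto\xi+t\eta,\quad
x_3\colon(\xi,\eta)\mapsto\xi,\quad
y_1,y_2\colon1\mapsto(0,1),\quad y_3\colon1\mapsto(-t,1),
\]
and let the other arrows act as $1$. Then $w_1=w_2$ and $w_1-w_3=t$. For
$a=1,2$ we have $y_ax_a=t$ and $y_ax_3=y_3x_a=0$. Finally $y_3x_3=-t$, which
gives the required action of (R3).

\emph{For $v_1$, and symmetrically for $v_2$.} Put $T$ at the hub, $v_1$ and
$v_2$, and $0$ elsewhere. Let $y_1,x_2$ act as $1$ and $x_1,y_2$ as $t$. Then
$w_1,w_2,y_1x_1,y_2x_2$ all act as $t$, and every path using arm $3$ acts as
$0$.

\emph{For an inner vertex $v$ of arm $3$.} Put $T^2$ at $v$, $0$ at $v_1$ and
$v_2$, and $T$ elsewhere. Let the arrow into $v$ act by $1\mapsto(0,1)$, the
arrow out of $v$ by $(\xi,\eta)\mapsto\xi-t\eta$, and the other arrows of arm
$3$ as $1$. Paths using arm $1$ or $2$ act as $0$. The cycle round arm $3$
acts as $-t$ at each of its vertices other than $v$; in particular $w_3=-t$.
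A relation (R3) is its parallel arrow preceded, or equally followed, by this
cycle. One end of that arrow differs from $v$, so the relation acts as $-t$
times the arrow.

Modulo $t$ these are the indecomposable projective modules, each generated by
$(1,0)$ or $1$ at its own vertex.
\end{proof}

\section{$\HH^2(\L)$ for the standard and non-standard algebras of type
$(D_{3m},s/3,1)$}\label{s5}

We keep the notation of \ref{loop} and put $\omega=\alpha_m\beta\alpha_1$.

\begin{prop}\label{exist}
The paths \eqref{basis} form a basis of $\Gamma_\kappa$. Let $u\in K[X]$ have
degree at most $3$, and let $d\in K$, with $d=0$ if $m\ge3$. Then
$\Gamma_\kappa$ has a cocycle with
\[
f\mapsto e_1u(\beta),\quad g\mapsto de_2,\quad h_1\mapsto d\beta\alpha_1,
\quad h_m\mapsto d\alpha_m\beta,\quad h_j\mapsto0\ \ (1<j<m).
\]
\end{prop}

\begin{proof}
In $T[X]$ put $F=X^2-tu$ and $G=F-td(1+\kappa X)$. Any polynomial
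$X^r+t(p_0+X^rp_1)$ with $\deg p_0<r$ equals $(1+tp_1)(X^r+tp_0)$, a unit
times a monic polynomial. So $T[X]/(G)$ has $T$-basis $1,X$, and $T[X]/(FG)$
has $T$-basis $1,X,X^2,X^3$. In both rings $X$ is nilpotent, so $1+\kappa X$
is invertible. In the representations below, $\beta$ acts as $X$.

\emph{The representation $P_1$.} Put $T[X]/(FG)$ at vertex $1$ and $T[X]/(G)$
at the others. Let $\alpha_1$ be the projection, $\alpha_m$ multiplication by
$(1+\kappa X)^{-1}F$, and the other $\alpha_i$ the identity. Then $f$ acts as
$X^2-F=tu$, and $g$ acts as $(1+\kappa X)^{-1}F\equiv td\pmod G$. If $d=0$,
then $\omega$ acts as zero, and hence so does every $h_i$.

\emph{The representation $P_j$, for $2\le j\le m$.} Put $T[X]/(G)$ at vertex
$1$. At the other vertices take the free modules on symbols $p_j,\dots,p_m$
and $q_2,\dots,q_j$, with $p_i$ and $q_i$ at vertex $i$. Let the arrows act by
\[
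p_j\xrightarrow{\alpha_j}\cdots\to p_m\xrightarrow{\alpha_m}1
\xrightarrow{\beta}X\xrightarrow{\alpha_1}q_2\to\cdots
\xrightarrow{\alpha_{j-1}}q_j .
\]
All other values of the $\alpha_i$ on basis vectors are zero, except that for
$m=2$ we set $1\cdot\alpha_1=td\,p_2$ and $q_2\cdot\alpha_2=td\,X$. Then
$\alpha$ and $g$ both act as $td$, and $f$ acts as
$X^2-td(1+\kappa X)\equiv tu\pmod G$. If $d=0$, then $\alpha_{j-1}\alpha_j$
acts as zero, and it is a subpath of every $h_i$.

It remains to consider $h_1,h_2$ when $m=2$ and $d\neq0$. On $P_1\oplus P_2$
the actions of $\alpha$ and $\beta$ commute. So $h_1=\alpha\beta\alpha_1$
acts as $\beta\alpha_1g=td\,\beta\alpha_1$, and $h_2=\alpha_2\beta\alpha$
acts as $g\alpha_2\beta=td\,\alpha_2\beta$.

Thus each $P_j/tP_j$ is a $\Gamma_\kappa$-module. The paths in \eqref{basis}
starting at $j$ carry the vector $1$ (if $j=1$) or $p_j$ (if $j\ge2$) to a
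basis of it. So these paths are independent,
$P_j/tP_j\cong e_j\Gamma_\kappa$, and Lemma \ref{lift} applies.
\end{proof}

The element $\rho=\beta\alpha-\alpha\beta$ lies in $I$, since $\alpha$ is a
polynomial in $\beta$ modulo $I$. In the path algebra,
\begin{equation}\label{rho}
(1+\kappa\beta)\rho=f\beta-\beta f .
\end{equation}

\begin{lem}\label{det}
For $\Gamma_\kappa$, and for each cover of $\Gamma_0$, a cocycle $\phi$ with
$\phi(f)=\phi(g)=0$ is zero.
\end{lem}

\begin{proof}
By \eqref{rho}, $\phi(\rho)=0$. Since $\alpha\alpha_1$ contains $g$,
\[
\alpha_1\cdots\alpha_{j-1}\,\phi(h_j)
=\phi(\alpha\beta\alpha_1\cdots\alpha_j)
=\phi(\beta\alpha\alpha_1\cdots\alpha_j)=0 .
\]
Now $\phi(h_j)$ is a combination of (lifts of) the basis paths from $j$ to
$j+1$. These are $\alpha_j$, together with $\beta\alpha_1$ if $j=1$ and
$\alpha_m\beta$ if $j=m$. They remain independent after left multiplication
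by $\alpha_1\cdots\alpha_{j-1}$; for $j=m$ they become
$\beta^2-\kappa\beta^3$ and $\beta^3$. Hence $\phi(h_j)=0$.
\end{proof}

We may therefore write a cocycle as the pair $(\phi(f),\phi(g))$.

\begin{thm}\label{sone}
For $m\ge3$, a basis of $\HH^2(\Gamma_\kappa)$ is given by the classes of
\[
\begin{array}{ll}
(e_1,0)&\text{if $\kappa=0$ and $\kar K\ne2$},\\
(e_1,0),\ (\beta,0),\ (\beta^3,0)&\text{if $\kappa=0$ and $\kar K=2$},\\
(e_1,0),\ (\beta,0)&\text{if $\kappa=1$ and $\kar K=2$}.
\end{array}
\]
For $m=2$, a basis is obtained by adding $(0,e_2)$ in each case.
\end{thm}

\begin{proof}
The derivations are spanned by the following ones, each of which kills all
arrows but one. We list their restrictions to $I$.
\[
\begin{array}{ll}
\alpha_j\mapsto\alpha_j:&(-\beta^2,0),\\
\alpha_1\mapsto\beta\alpha_1\ \text{ or }\ \alpha_m\mapsto\alpha_m\beta:
&(-\beta^3,\omega),\\
\beta\mapsto c\in e_1\Gamma_\kappa e_1:&(2\beta c-\kappa c\alpha,0).
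\end{array}
\]
Every cocycle lies in $e_1\Gamma_\kappa e_1\oplus e_m\Gamma_\kappa e_2$. This
space has basis $(e_1,0)$, $(\beta,0)$, $(\beta^2,0)$, $(\beta^3,0)$,
$(0,\omega)$, together with $(0,e_2)$ if $m=2$. By Proposition \ref{exist}
and the second line of the list, all its elements are cocycles.

In the three cases of the theorem, the last line of the list spans,
respectively, $\langle\beta,\beta^2,\beta^3\rangle$, $0$ and
$\langle\beta^2,\beta^3\rangle$ in the first coordinate. The stated bases
follow.
\end{proof}

\begin{thm}\label{stwo}
Let $\L$ have type $(D_{3m},s/3,1)$ with $s\ge2$. If $s>2$, then
$\HH^2(\L)=0$. If $s=2$, then $\dim\HH^2(\L)$ is $1$ for $m\ge3$ and $2$ for
$m=2$.
\end{thm}

\begin{proof}
Let $\phi$ be a cocycle. Since $f$ and $g$ have degree $2$, their images
involve only lifts of basis paths of degree congruent to $2$ modulo $s$. For
$f$ these are $\beta^2$ and, if $s=2$, also $e_1$. For $g$ there is none,
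except $e_2$ when $s=m=2$. A derivation rescaling the lifts of $\alpha_1$
removes the $\beta^2$ terms and kills $g$. For $s>2$ we are then done by
Lemma \ref{det}.

For $s=2$ we are left with
\[
\phi(f)=c_0e_{(1,0)}+c_1e_{(1,1)},\qquad
\phi(g)=d_0e_{(2,0)}+d_1e_{(2,1)},
\]
where $d_0=d_1=0$ if $m\ge3$. By \eqref{rho},
$e_{(1,0)}\phi(\rho)=(c_0-c_1)e_{(1,0)}\beta$. Apply $\phi$ to the identities
\begin{align*}
\alpha_m\rho\alpha_1&=\alpha_m\beta\alpha_1\cdots\alpha_{m-1}\,g
-g\,\alpha_2\cdots\alpha_m\beta\alpha_1,\\
\rho\alpha+\alpha\rho&=\beta\alpha_1g\alpha_2-\alpha_1g\alpha_2\beta
\qquad(m=2),
\end{align*}
and compare the coefficients of $e_{(m,0)}\omega$ and $e_{(1,0)}\beta^3$
respectively. The first identity gives $c_0-c_1=d_1-d_0$, and the second
gives $2(c_0-c_1)=d_1-d_0$. So $c_0=c_1$ and $d_0=d_1$ for every $m$, which
is the upper bound.

The cocycles $(e_1,0)$ and, for $m=2$, $(0,e_2)$ of $\Gamma_0$ are
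homogeneous of degree $-2$, by the formulas in Proposition \ref{exist}. Such
a cocycle $\psi$ lifts to the double cover: for homogeneous $r\in I$, send
the lift of $r$ starting at a given vertex to the lift of $\psi(r)$ starting
there. Every non-zero combination of these lifts takes a value outside the
radical, so they are independent modulo coboundaries.
\end{proof}

Proposition \ref{nakhh} and Theorems \ref{vanish}, \ref{one}, \ref{sone} and
\ref{stwo} cover the whole list in Section \ref{s1}. With derived invariance
they give the main result.

\begin{thm}\label{main}
Let $\L\ne K$ be a basic connected finite dimensional self-injective algebra
of finite representation type over an algebraically closed field $K$.
\begin{enumerate}
\item For type $(A_n,s/n,1)$ we have $\dim\HH^2(\L)=\lfloor(n+1)/s\rfloor$,
except that the dimension is $n$ if $s=1$ and $\kar K\nmid n+1$.
\item For types $(A_3,1,2)$ and $(D_n,1,2)$ we have $\dim\HH^2(\L)=1$.
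\item For types $(D_{3m},1/3,1)$ and $(D_{3m},2/3,1)$ the dimension of
$\HH^2(\L)$ is as follows.
\[
\begin{array}{l|cc}
&m\ge3&m=2\\ \hline
(D_{3m},1/3,1),\text{ standard, }\kar K\ne2&1&2\\
(D_{3m},1/3,1),\text{ standard, }\kar K=2&3&4\\
(D_{3m},1/3,1),\text{ non-standard }(\kar K=2)&2&3\\
(D_{3m},2/3,1)&1&2
\end{array}
\]
\item For every other type, $\HH^2(\L)=0$.
\end{enumerate}
\end{thm}

\begin{remark}
The exception in (1) and the last row in (3) are the two corrections to
\cite[Theorem 6.5]{AK}. The first comes from the coboundary
$x^{n+1}\mapsto(n+1)x^n$. As for the second, the criterion
\cite[Theorem 3.6]{AK} requires $\dim e_v\L e_w\le1$ whenever a relation runs
from $v$ to $w$. This fails for $(D_{3m},2/3,1)$, where the lift of $f$ at
$v=(1,0)$ returns to $v$ and $e_v\L e_v$ has basis $e_v,\ e_v\beta^2$.
\end{remark}

\end{document}
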